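\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,a4wide,hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\eps}{\varepsilon}
\newcommand{\ggG}{\mathfrak g}
\newcommand{\aaa}{\mathfrak a}
\newcommand{\mmm}{\mathfrak m}
\newcommand{\nnn}{\mathfrak n}
\newcommand{\ooo}{\mathfrak o}
\newcommand{\ppp}{\mathfrak p}
\newcommand{\uuu}{\mathfrak u}
\newcommand{\vvv}{\mathfrak v}
\newcommand{\DDD}{\mathcal D}
\newcommand{\EEE}{\mathcal E}
\newcommand{\NNN}{\mathcal N}
\newcommand{\OOO}{\mathcal O}
\newcommand{\SSS}{\mathcal S}
\newcommand{\cpt}{\mathbf K}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diag}{diag}
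\DeclareMathOperator*{\res}{res}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\begin{document}
\title[Adjoint zeta functions and $p$-adic dilations]{Zeta functions for the adjoint action of $\GL(n)$ via $p$-adic dilations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Matz's theorem on the meromorphic continuation, the functional equation and the poles of the regularised zeta function for the adjoint action of $\GL_n$ or $\SL_n$. The original proof treats $n\leq3$, and ours works for every $n$. We show that the nilpotent term of the trace formula satisfies a linear recurrence under dilation by a prime power, and that two such recurrences determine its shape. We also correct the order of two poles and the constants in the residues.

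One of our estimates further gives a direct proof, in every degree, of Matz's upper bound for sums of residues of Dedekind zeta functions.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
The aim of this paper is to simplify the analytic theory of the zeta functions which Matz \cite{Ma13} attached to the adjoint representations of $\GL_n$ and $\SL_n$. For $n=2$ they are regularised versions of Shintani's zeta function for binary quadratic forms, cf.\ \cite{Sh75,Yu92}. For larger $n$ there is no open orbit, and Chaudouard's trace formula for Lie algebras \cite{Ch02} is used in place of the theory of prehomogeneous vector spaces.

Let $n\geq2$, let $G$ be $\GL_n$ or $\SL_n$ with Lie algebra $\ggG$, and write $D=\dim\ggG$. The trace formula involves distributions $J_\ooo^T$ on $\ggG(\A)$, indexed by classes $\ooo\subseteq\ggG(\Q)$ and depending on a parameter $T\in\aaa$. One of the classes is the set $\nnn$ of nilpotent elements. With $\Phi_\lambda(X)=\Phi(\lambda X)$, where $\lambda>0$ acts at the real place, the zeta function is
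\begin{equation}\label{def}
\Xi^T(s,\Phi)=\int_0^\infty\lambda^{\sqrt D(s+\frac{\sqrt D-1}2)}\sum_{\ooo\neq\nnn}J_\ooo^T(\Phi_\lambda)\,\frac{d\lambda}\lambda .
\end{equation}
The test function lies in the space $\SSS^\nu(\ggG(\A))$ of rapidly decreasing functions of class $C^\nu$. The definitions are recalled in \S\ref{sec_notation}.

\subsection*{Part \ref{part_zeta}}
Put $v_G=\vol(A_GG(\Q)\backslash G(\A))$, and for a nilpotent orbit $\NNN$ put
\[
s_\NNN^-=\frac{1-\sqrt D}2+\frac{\dim\NNN}{2\sqrt D},\qquad
s_\NNN^+=\frac{1+\sqrt D}2-\frac{\dim\NNN}{2\sqrt D}.
\]

\begin{theorem}\label{main}
Let $n\geq2$, $R>0$ and $\nu\geq4D+R\sqrt D+1$. Let $T\in\aaa$ and $\Phi\in\SSS^\nu(\ggG(\A))$.
\begin{enumerate}[label=(\roman*)]
\item The integral \eqref{def} converges absolutely and locally uniformly for $\Re s>\frac{1+\sqrt D}2$. It is a polynomial in $T$ of degree at most $n-1$.
\item $\Xi^T(s,\Phi)$ continues meromorphically to $\Re s>-R$ (to $\C$ if $\nu=\infty$), and there
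\[
\Xi^T(s,\Phi)=\Xi^T(1-s,\hat\Phi).
\]
\item All poles lie among the points $s_\NNN^\pm$. Their order is at most $n-1$ if $\NNN$ is not regular, and at most $n$ if $\NNN$ is regular. At the two outermost points $s_0^\pm=\frac{1\pm\sqrt D}2$ the order is at most one, and
\[
\res_{s=s_0^-}\Xi^T(s,\Phi)=-\frac{v_G}{\sqrt D}\,\Phi(0),\qquad
\res_{s=s_0^+}\Xi^T(s,\Phi)=\frac{v_G}{\sqrt D}\int_{\ggG(\A)}\Phi(X)\,dX.
\]
\item For each $T$ there is a Schwartz--Bruhat function $\Phi$ for which every $s_\NNN^\pm$ is a pole, and for which the two poles belonging to regular $\NNN$ have order exactly $n$.
\end{enumerate}
\end{theorem}

\begin{rem}
For $n\leq3$ this is the main theorem of \cite{Ma13}, stated there as Theorem~1.2, with three corrections. (We refer throughout to the version of August 2013.) First, the bound $n-1$ is asserted there for all poles. By (iv) it fails for the regular orbit. Second, the residues are printed without the factors $\mp1/\sqrt D$. The two signs have to be opposite because of the functional equation. Third, the assertion that the poles are exactly the $s_\NNN^\pm$ cannot hold for each individual $\Phi$, for instance $\Phi=0$. We prove it in the form (iv).
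\end{rem}

The difficulty is to determine the function $f(\lambda)=J_\nnn^T(\Phi_\lambda)$. In \cite{Ma13} one splits $J_\nnn^T$ into the contributions of single orbits by adapting \cite{Ar85}. One then builds a second truncation from Jacobson--Morozov parabolic subgroups, and compares the two truncations orbit by orbit and Bruhat cell by Bruhat cell. This is carried out for $n\leq3$.

For general $n$, Chaudouard has pointed out that homogeneity properties of the nilpotent terms follow from the methods behind Arthur's fine expansion \cite{Ar85}, see the introductions of \cite{Ch16,Ch19}. So the extension to all $n$ is to be expected. That expansion rests on the theory of weighted unipotent orbital integrals. For its versions on Lie algebras see \cite{Che14,Ch15}, and see \cite{Ch26} for the evaluation of its coefficients for $\GL_n$. A different route to homogeneity, through a new truncation and zeta integrals attached to each orbit, is taken in \cite{Ch19} for weakly cuspidal functions in a relative setting. These methods give finer information than Theorem~\ref{main} requires.

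Our argument leaves $J_\nnn^T$ in one piece. It uses no second truncation and no weighted orbital integrals, and it does not need the convergence of ordinary nilpotent orbital integrals. It has three steps.
\begin{itemize}
\item $J_\nnn^T$ is invariant under dilation by $\Q^\times$. Hence a real dilation by a suitable power $q$ of a prime $p$ can be moved to the place $p$.
\item On the $p$-adic nilpotent cone, an explicit polynomial in the dilation turns every test function into a sum of differences $\phi\circ\Ad y-\phi$. On such differences $J_\nnn^T$ is given by proper Levi subgroups. This yields a linear recurrence for $f(q^m\lambda)$ whose right-hand side is known by induction.
\item The recurrences for two different primes force $f$ to be a linear combination of the functions $\lambda^{-\dim\NNN/2}(\log\lambda)^j$.
\end{itemize}

The ingredients are classical, and our contribution is this way of combining them. The local step is dual to the familiar description of the invariant distributions on the nilpotent cone, cf.\ \cite{HC99}. Induction through the non-invariance formula is Arthur's method in \cite{Ar81,Ar85}. For the residues we use a function with elliptic support at one place, as in the simple trace formula of Deligne and Kazhdan. The convergence estimate in \S\ref{sec_tf} follows \cite{Ar78,Ch02}, as does the one in \cite{Ma13}. We include its proof because $\nu$ must not depend on $\Phi$. No result of \cite{Ma13} is used.

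In \S\ref{sec_tf} we collect what we need about the trace formula. The three steps above are carried out in \S\ref{sec_nilp}. We deduce parts (i)--(iii) of Theorem~\ref{main} in \S\ref{sec_main}, and prove (iv) in \S\ref{sec_poles}.

\subsection*{Part \ref{part_density}}
For a totally real field $E$ of degree $n$ put $Q_E(\xi)=\tr_{E/\Q}\xi^2-\frac1n(\tr_{E/\Q}\xi)^2$. Let $m(E)$ be the least value of $Q_E$ on the algebraic integers which generate $E$.

\begin{theorem}\label{density}
For $n\geq2$ and $X\geq1$ we have
\[
\sum_{E:\ m(E)\leq X}\res_{s=1}\zeta_E(s)\ll_nX^{\frac{n(n+1)-2}4},
\]
where $E$ runs over the totally real fields of degree $n$.
\end{theorem}

If $n$ is prime, $m(E)$ is the first minimum of $Q_E$ on $\OOO_E/\Z$. The case $n=3$ is therefore \cite[Theorem 1.4]{Ma13}, which is obtained there from the zeta function by a Tauberian argument. Our proof in \S\ref{sec_density} keeps Matz's lower bound for $p$-adic orbital integrals and replaces the rest by a lattice point count. We do not treat the remaining results of \cite{Ma13}, such as the continuation of the unregularised zeta function.

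\section{Notation and general conventions}\label{sec_notation}
For the sake of induction, in \S\S\ref{sec_notation}--\ref{sec_nilp} the group $G$ may be any standard (block diagonal) Levi subgroup of $\GL_n$ or $\SL_n$, and $D=\dim\ggG$.

\subsection{General notation}
\begin{itemize}
\item $P_0=T_0U_0$ is the upper triangular Borel subgroup of $G$, with simple roots $\Delta_0$. The standard maximal compact subgroup of $G(\A)$ is $\cpt=\prod_v\cpt_v$.
\item Parabolic subgroups $P=M_PU_P$ are always standard. We write $\ppp=\mmm_P+\uuu_P$ for the Lie algebra, $\bar\uuu_P$ for the opposite of $\uuu_P$, $\Delta_0^P$ for the simple roots of $M_P$, and $\delta_P$ for the modulus character.
\item $A_P$, $A_P^G$, $\aaa_P^G$ and $H_0:G(\A)\to\aaa_0$ are as in \cite{Ar78}, with $A_P$ a connected real group. We put $\aaa=\aaa_0^G$, with open positive chamber $\aaa^+$. For $P\subseteq Q$, the functions $\tau_P^Q$ and $\hat\tau_P^Q$ on $\aaa_0$ are the characteristic functions of the cones where the relative simple roots, resp.\ weights, are positive. We write $\hat\tau_P=\hat\tau_P^G$.
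\item $d_P=\dim\uuu_P$ and $r_P=\dim\aaa_P^G$. We let $\DDD$ be the set of all $d_P$, and for $d\in\DDD$ we put $r(d)=\max\{r_P\mid d_P=d\}$. Thus $r(0)=0$ and $r(d)\leq n-1$.
\item $[G]=A_GG(\Q)\backslash G(\A)$ and $v_G=\vol[G]$. In adelic vector spaces the rational points have covolume $1$. Each $\cpt_v$ has volume $1$, and the other measures are compatible with the Iwasawa decomposition.
\end{itemize}

\subsection{Nilpotent orbits}\label{sec_orbits}
The dimensions of the nilpotent orbits are exactly the numbers $2d$ with $d\in\DDD$. Indeed, an orbit whose Jordan type in each block of $G$ is dual to the partition given by $M_P$ has dimension $2d_P$.

There are finitely many nilpotent $G(\Q_p)$-orbits $O\subseteq\ggG(\Q_p)$. Each is locally closed, and its boundary consists of orbits of smaller dimension. Each is stable under multiplication by non-zero squares $t$. The symplectic form $([A,X],[B,X])\mapsto\tr(X[A,B])$ at $X\in O$ defines an invariant measure on $O$. Dilation by $t$ multiplies this form by $t$, so
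\begin{equation}\label{homog}
\int_O\phi(t^{-1}X)\,dX=|t|_p^{\dim O/2}\int_O\phi(X)\,dX\qquad(\phi\in C_c^\infty(O)).
\end{equation}

\subsection{Test functions}
For a function $\phi$ on $\ggG(\R)$ let
\[
\|\phi\|_{a,b}=\max_{|\gamma|\leq b}\ \sup_X\,(1+\|X\|)^a|\partial^\gamma\phi(X)|.
\]
The space $\SSS^\nu(\ggG(\A))$ is spanned by the products $\Phi=\Phi_\infty\otimes\Phi_f$ such that $\Phi_f=\bigotimes_p\Phi_p$ is a Schwartz--Bruhat function and $\Phi_\infty$ is of class $C^\nu$ with $\|\Phi_\infty\|_{a,b}<\infty$ for all $a$ and all $b<\nu$. So $\SSS=\SSS^\infty$ is the Schwartz--Bruhat space. By linearity we may work with such products. We write $\|\Phi\|_{a,b}=\|\Phi_\infty\|_{a,b}$ and let implied constants depend on $\Phi_f$ and $T$.

Fix a non-trivial character $\psi$ of $\Q\backslash\A$ and put $\hat\Phi(Y)=\int\Phi(X)\psi(\tr XY)\,dX$. If $\Phi\in\SSS^\nu$, then $\|\hat\Phi\|_{a,b}<\infty$ for $a\leq\nu-1$ and all $b$. For $y\in G(\A)$ we put $\Phi^y=\Phi\circ\Ad y$.

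\subsection{Reduction theory}
We use the following standard facts.
\begin{enumerate}[label=(R\arabic*)]
\item\label{siegel} $[G]$ is covered by a Siegel set of elements $x=bak$. Here $b$ lies in a compact subset of $U_0(\A)T_0(\A)^1$, $k\in\cpt$, and $a\in A_0^G$ satisfies $\alpha(a)\geq c$ for all $\alpha\in\Delta_0$, with a fixed $c>0$. The measure is $\delta_{P_0}(a)^{-1}db\,da\,dk$, and $a^{-1}x$ stays in a compact set.

\item\label{partition} (\cite[\S6]{Ar78}) Let $T\in\aaa^+$ be sufficiently regular. There are characteristic functions $F^{P_1}(\cdot,T)$ of relatively compact subsets of $A_{P_1}M_{P_1}(\Q)U_{P_1}(\A)\backslash G(\A)$, and characteristic functions $\sigma_{P_1}^{P_2}$ on $\aaa_{P_1}^G$, such that
\[
\sum_{P_1\subseteq P}\ \sum_{\delta\in P_1(\Q)\backslash P(\Q)}F^{P_1}(\delta x,T)\,\tau_{P_1}^P(H_0(\delta x)-T)=1,\qquad
\tau_{P_1}^P\hat\tau_P=\sum_{P_2\supseteq P}\sigma_{P_1}^{P_2}.
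\]
If $H\in\aaa_{P_1}^G$ and $\sigma_{P_1}^{P_2}(H-T)\neq0$, then $\alpha(H)>0$ for all $\alpha\in\Delta_0^{P_2}\setminus\Delta_0^{P_1}$, and $\|H\|\ll1+\sum_\alpha\alpha(H)$ with the sum taken over these $\alpha$.

\item\label{gamma} (\cite[\S2]{Ar81}, \cite[\S\S1.8--1.9]{LW13}) There are bounded functions $\Gamma_Q(H,X)$, depending only on the projections of $H$ and $X$ to $\aaa_Q^G$, such that $\Gamma_G=1$ and
\[
\hat\tau_P(H-X)=\sum_{Q\supseteq P}(-1)^{r_Q}\hat\tau_P^Q(H)\,\Gamma_Q(H,X).
\]
They have compact support in $H\in\aaa_Q^G$, locally uniformly in $X$. The integral $\gamma_Q(X)=\int_{\aaa_Q^G}\Gamma_Q(H,X)\,dH$ is a homogeneous polynomial of degree $r_Q$, and it is positive on $\aaa^+$.
\end{enumerate}

\subsection{The distributions}
Two elements of $\ggG(\Q)$ lie in the same class $\ooo$ if their semisimple parts are $G(\Q)$-conjugate. If $X\in\mmm_P(\Q)$ and $V\in\uuu_P(\Q)$, then $X$ and $X+V$ lie in the same class, cf.\ \cite[\S2]{Ch02}. For sufficiently regular $T$ one sets
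\begin{align*}
K_{P,\ooo}(x,\Phi)&=\sum_{X\in\mmm_P(\Q)\cap\ooo}\int_{\uuu_P(\A)}\Phi(\Ad x^{-1}(X+U))\,dU,\\
k_\ooo^T(x,\Phi)&=\sum_P(-1)^{r_P}\sum_{\delta\in P(\Q)\backslash G(\Q)}\hat\tau_P(H_0(\delta x)-T)K_{P,\ooo}(\delta x,\Phi),
\end{align*}
and $J_\ooo^T(\Phi)=\int_{[G]}k_\ooo^T(x,\Phi)\,dx$. We write $J_*^T=\sum_{\ooo\neq\nnn}J_\ooo^T$ and $J^T=J_*^T+J_\nnn^T$. By the product formula,
\begin{equation}\label{rational}
J_\nnn^T\text{ and }J_*^T\text{ are invariant under }\Phi\mapsto\Phi(t\,\cdot)\text{ for }t\in\Q^\times\text{ acting at all places.}
\end{equation}

\part{The zeta function}\label{part_zeta}
\section{The trace formula and convergence}\label{sec_tf}
Our starting point is the same as in \cite{Ma13}.

\begin{theorem}[{\cite[\S\S3--4]{Ch02}}]\label{chaud}
For $\Phi\in\SSS(\ggG(\A))$ and sufficiently regular $T$, the expressions $J_\ooo^T(\Phi)$ and $J^T(\Phi)$ converge absolutely. They are polynomials in $T$ of degree at most $\dim\aaa$, and $J^T(\Phi)=J^T(\hat\Phi)$.
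\end{theorem}

These polynomials define the distributions for all $T\in\aaa$. We need a quantitative form of the convergence. Put $\kappa=3D$.

\begin{proposition}\label{conv}
Let $T$ be sufficiently regular and $m\geq\kappa$. Whenever $\Phi_\infty$ is of class $C^\kappa$ and the right-hand side is finite, we have
\begin{align}
\int_{[G]}\sum_\ooo|k_\ooo^T(x,\Phi)|\,dx&\ll\|\Phi\|_{\kappa,\kappa},\label{bound}\\
\int_{[G]}\sum_{\ooo\neq\nnn}|k_\ooo^T(x,\Phi_\lambda)|\,dx&\ll_m\lambda^{\kappa-m}\|\Phi\|_{m,\kappa}\qquad(\lambda\geq1).\label{decay}
\end{align}
\end{proposition}

\subsection{A lattice point count}
For $Z\in\ggG$ let $I(Z)\subseteq\Delta_0$ consist of the simple roots occurring in some positive root $\beta$ for which the coordinate $Z_{-\beta}$ is non-zero. Thus $Z\in\ppp$ if and only if $I(Z)\subseteq\Delta_0^P$.

Let $\vvv\subseteq\mmm_P$ be the sum of the Lie algebra of $T_0$ and of some root spaces. Take coordinates $Z_i$ with respect to a rational basis of weight vectors. For an integer $N\geq1$ define $h_N$ on $\vvv(\A)$ by $h_N(Z)=\prod_i(1+Z_{i,\infty}^2)^{-1}$ if all $Z_{i,f}$ lie in $N^{-1}\hat\Z$, and $h_N(Z)=0$ otherwise.

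\begin{lemma}\label{lattice}
Let $I\subseteq\Delta_0^P$ and $c>0$. Uniformly for $0<\eps\leq1$ and for $a\in A_0$ with $\alpha(a)\geq c$ for all $\alpha\in\Delta_0^P$, we have
\[
\eps^{\dim\vvv}\sum_{Z\in\vvv(\Q):\ I(Z)\supseteq I}h_N(\eps\Ad a^{-1}Z)\ll\prod_{\beta>0:\ \ggG_\beta\subseteq\vvv}\beta(a)\ \prod_{\alpha\in I}\alpha(a)^{-1}.
\]
\end{lemma}

\begin{proof}
Fix the set of negative roots at which $Z$ has a non-zero coordinate. The sum then factors over the coordinates. For all $t>0$ we have $\sum_{0\neq u\in N^{-1}\Z}(1+t^2u^2)^{-1}\leq\pi N/t$. So after multiplication by $\eps$, a coordinate of weight $\beta$ contributes $O(\beta(a))$ if it is required to be non-zero, and $O(1+\beta(a))$ in any case. The coordinates of weight $\beta\geq0$ therefore give the first product. The non-zero coordinates of negative weight give the second, since each $\alpha\in I$ occurs in one of them.
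\end{proof}

Let $\ggG(\Q)_{\rm er}$ be the set of elements all of whose diagonal blocks have irreducible characteristic polynomial. Put $K_{\rm er}(x,\Phi)=\sum_{Z\in\ggG(\Q)_{\rm er}}\Phi(\Ad x^{-1}Z)$.

\begin{cor}\label{elliptic}
For $\Phi\in\SSS(\ggG(\A))$, the functions $\eps^DK_{\rm er}(\cdot,\Phi_\eps)$ with $0<\eps\leq1$ have a common integrable majorant on $[G]$.
\end{cor}

\begin{proof}
For $x=bak$ as in \ref{siegel} we have $\Phi(\eps\Ad x^{-1}Z)\ll h_N(\eps\Ad a^{-1}Z)$ with a fixed $N$. Every $Z\in\ggG(\Q)_{\rm er}$ has $I(Z)=\Delta_0$. The lemma gives the majorant $\delta_{P_0}(a)\prod_{\alpha\in\Delta_0}\alpha(a)^{-1}$, which is integrable on the Siegel set.
\end{proof}

\subsection{Proof of Proposition \ref{conv}}
By \ref{partition}, it suffices for \eqref{bound} to estimate, for each pair $P_1\subseteq P_2$,
\begin{equation}\label{piece}
\int_{A_GP_1(\Q)\backslash G(\A)}F^{P_1}(x,T)\,\sigma_{P_1}^{P_2}(H_0(x)-T)\sum_\ooo\Big|\sum_{P_1\subseteq P\subseteq P_2}(-1)^{r_P}K_{P,\ooo}(x,\Phi)\Big|\,dx.
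\end{equation}
Put $I=\Delta_0^{P_2}\setminus\Delta_0^{P_1}$. Write $x=uamk$ with $a\in A_{P_1}^G$, and with $u\in U_{P_1}(\A)$ and $m\in M_{P_1}(\A)^1$ in fixed compact sets. The measure carries the factor $\delta_{P_1}(a)^{-1}$. On the support of the integrand we have $\alpha(a)\geq1$ for $\alpha\in\Delta_0^{P_2}$. Hence $x\in U_{P_2}(\A)a\omega$ with $\omega$ in a fixed compact set. The kernels in \eqref{piece} are left $U_{P_2}(\A)$-invariant, so we may evaluate them at $x=a\omega$.

Sort the elements of $\mmm_P(\Q)\cap\ooo$ according to the smallest $Q\supseteq P_1$ whose Lie algebra contains them. Poisson summation on $\uuu_Q\cap\mmm_P$ then gives
\[
K_{P,\ooo}(a\omega,\Phi)=\sum_{P_1\subseteq Q\subseteq P}\delta_Q(a)\sum_{\substack{X\in\mmm_Q(\Q)\cap\ooo\\ \Delta_0^{P_1}\cup I(X)=\Delta_0^Q}}\ \sum_{Y\in(\bar\uuu_Q\cap\mmm_P)(\Q)}\Psi_{Q,\omega}(\Ad a^{-1}(X+Y)),
\]
where $\Psi_{Q,\omega}(X+Y)=\int_{\uuu_Q(\A)}\Phi(\Ad\omega^{-1}(X+U))\psi(\tr UY)\,dU$. Integration by parts bounds the real component of $\Psi_{Q,\omega}$ by a multiple of $\|\Phi\|_{\kappa,\kappa}(1+\|X\|)^{-2D}(1+\|Y\|)^{-2D}$. Thus $\Psi_{Q,\omega}\ll\|\Phi\|_{\kappa,\kappa}h_N$ uniformly in $\omega$, with $N$ independent of $\Phi_\infty$. This also justifies the Poisson summation.

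A triple $(Q,X,Y)$ occurs precisely for those $P$ with $\Delta_0^P\supseteq\Delta_0^{P_1}\cup I(X+Y)$. It therefore cancels in the alternating sum unless $I(X+Y)\supseteq I$. Apply Lemma~\ref{lattice} with $\eps=1$ to $\vvv=\mmm_Q+(\bar\uuu_Q\cap\mmm_{P_2})\subseteq\mmm_{P_2}$. It shows that the sum over $\ooo$ in \eqref{piece} is $\ll\|\Phi\|_{\kappa,\kappa}\,\delta_{P_1}(a)\prod_{\alpha\in I}\alpha(a)^{-1}$. By the last sentence of \ref{partition},
\[
\int_{\aaa_{P_1}^G}\sigma_{P_1}^{P_2}(H-T)\prod_{\alpha\in I}e^{-\alpha(H)}\,dH<\infty .
\]
This proves \eqref{bound}.

Now let $\ooo\neq\nnn$, and consider a point $Z=\Ad x^{-1}(X+U)$ occurring in $K_{P,\ooo}$ with $\Phi_f(Z_f)\neq0$. Its characteristic polynomial is that of $X$. So it is rational and different from $t^n$, and its denominators are bounded in terms of $\Phi_f$. Hence $\|Z_\infty\|\geq c$ for some $c>0$ depending only on $\Phi_f$. Choose a smooth function $\chi$ on $\ggG(\R)$ which vanishes near $0$ and equals $1$ for $\|Z\|\geq c$. Replacing $\Phi_\lambda$ by $\chi\Phi_\lambda$ does not change the left-hand side of \eqref{decay}. Since $\|\chi\Phi_\lambda\|_{\kappa,\kappa}\ll\lambda^{\kappa-m}\|\Phi\|_{m,\kappa}$ for $\lambda\geq1$, \eqref{decay} follows from \eqref{bound}. \qed

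\begin{rem}\label{approx}
Let $\Phi\in\SSS^\nu(\ggG(\A))$ with $\nu\geq\kappa+2$. Convolving $\Phi_\infty$ with a compactly supported mollifier gives Schwartz--Bruhat functions which tend to $\Phi$ in $\|\cdot\|_{\kappa,\kappa}$, and whose Fourier transforms tend to $\hat\Phi$ in the same norm. By \eqref{bound}, the polynomiality in Theorem~\ref{chaud} holds for $\Phi$ and $\hat\Phi$, and so does the identity $J^T(\Phi)=J^T(\hat\Phi)$. A polynomial of bounded degree can be interpolated from finitely many sufficiently regular points. Hence the bounds on $J_\nnn^T$ and $J_*^T$ which result from \eqref{bound} and \eqref{decay} hold for every $T\in\aaa$.
\end{rem}

\subsection{Behaviour under conjugation}
The following is Arthur's formula \cite[\S\S2--3]{Ar81}, written for the Lie algebra. For $y\in G(\A)$, $T'\in\aaa$ and $X\in\mmm_Q(\A)$ put
\[
\Phi_{Q,y,T'}(X)=\int_\cpt\int_{\uuu_Q(\A)}\Phi(\Ad k^{-1}(X+U))\,\gamma_Q(T'-H_0(ky))\,dU\,dk .
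\]
Let $\Phi_Q$ be the same integral without the factor $\gamma_Q$. If $\Phi$ is a Schwartz--Bruhat function, so are these.

\begin{lemma}\label{variation}
For $\Phi\in\SSS(\ggG(\A))$ we have $J_\nnn^{T+T'}(\Phi^y)=\sum_QJ_\nnn^{M_Q,T}(\Phi_{Q,y,T'})$, and the term $Q=G$ equals $J_\nnn^T(\Phi)$. In particular,
\begin{equation}\label{noninv}
J_\nnn^T((\Phi^y-\Phi)_\lambda)=\sum_{Q\neq G}\lambda^{-d_Q}J_\nnn^{M_Q,T}((\Phi_{Q,y,0})_\lambda).
\end{equation}
\end{lemma}

\begin{proof}
By polynomiality we may take $T$ and $T+T'$ sufficiently regular. We have $K_{P,\nnn}(xy,\Phi^y)=K_{P,\nnn}(x,\Phi)$. So \ref{gamma} gives
\[
k_\nnn^{T+T'}(xy,\Phi^y)=\sum_Q\sum_{\delta\in Q(\Q)\backslash G(\Q)}\Gamma_Q\big(H_0(\delta x)-T,\ T'+H_0(\delta x)-H_0(\delta xy)\big)\,k_Q(\delta x),
\]
where
\[
k_Q(x)=\sum_{P\subseteq Q}(-1)^{r_P-r_Q}\sum_{\delta\in P(\Q)\backslash Q(\Q)}\hat\tau_P^Q(H_0(\delta x)-T)K_{P,\nnn}(\delta x,\Phi).
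\]
The term $Q=G$ is $k_\nnn^T(x,\Phi)$. Integrate the term of $Q$ over $[G]$, unfold, and write $x=uamk$ with $u\in U_Q(\Q)\backslash U_Q(\A)$, $a\in A_Q^G$ and $m\in M_Q(\Q)\backslash M_Q(\A)^1$. Then $\delta_Q(a)^{-1}k_Q(x)$ is the value at $m$ of the kernel $k_\nnn^{M_Q,T}$ for the function $X\mapsto\int_{\uuu_Q(\A)}\Phi(\Ad k^{-1}(X+U))\,dU$. The integral of $\Gamma_Q$ over $a$ is $\gamma_Q(T'-H_0(ky))$. Everything converges absolutely by \eqref{bound} for $M_Q$, and the first formula follows. For \eqref{noninv}, substitute $U\mapsto\lambda^{-1}U$.
\end{proof}

\section{The nilpotent distribution}\label{sec_nilp}
\begin{proposition}\label{expansion}
Let $T\in\aaa$ and $\Phi\in\SSS(\ggG(\A))$.
\begin{enumerate}[label=(\roman*)]
\item There are numbers $c_{d,j}(\Phi)$, depending on $T$, such that for all $\lambda>0$
\[
J_\nnn^T(\Phi_\lambda)=\sum_{d\in\DDD}\sum_{j=0}^{r(d)}c_{d,j}(\Phi)\,\lambda^{-d}\frac{(-\log\lambda)^j}{j!}.
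\]
\item The constant term is $c_{0,0}(\Phi)=v_G\Phi(0)$.
\end{enumerate}
\end{proposition}

The proof rests on a local lemma. Let $p$ be a prime and $q>1$ an even power of $p$. Put
\[
b_q(t)=\prod_{d\in\DDD}(t-q^{-d}),\qquad S\phi(X)=\phi(q^{-1}X)\quad\text{for }\phi\in C_c^\infty(\ggG(\Q_p)).
\]
Let $B\subseteq C_c^\infty(\ggG(\Q_p))$ be spanned by the functions which vanish on all nilpotent elements and by the differences $\phi^y-\phi$ with $y\in G(\Q_p)$. This space is stable under $S$.

\begin{lemma}\label{local}
We have $b_q(S)\phi\in B$ for every $\phi$. If $\phi(0)=0$, the factor with $d=0$ may be omitted from $b_q$.
\end{lemma}

\begin{proof}
Let $d\in\DDD$, and suppose that $\phi$ vanishes on the nilpotent orbits of dimension less than $2d$. It suffices to show that $\phi'=(S-q^{-d})\phi$ is congruent modulo $B$ to a function vanishing on the union $C$ of the nilpotent orbits of dimension at most $2d$. We can then apply the factors of $b_q$ in increasing order of $d$.

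Let $O$ be an orbit of dimension $2d$. The function $\phi$ is locally constant and vanishes on the boundary of $O$, so its restriction to $O$ has compact support. By \eqref{homog}, $\int_O\phi'=0$. An invariant linear form on $C_c^\infty(O)$ is unique up to a scalar \cite[1.18]{BZ76}. Hence $\phi'|_O$ is a finite sum of differences $g^y-g$ with $g\in C_c^\infty(O)$. As $O$ is open in the closed set $C$, we can extend each $g$ by zero to $C$, and then to an element of $C_c^\infty(\ggG(\Q_p))$. Subtracting these differences from $\phi'$, for all $O$ of dimension $2d$, leaves a function vanishing on $C$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{expansion}(i)]
Let $\EEE$ be the span of the functions $\lambda^{-d}(\log\lambda)^j$ with $d\in\DDD$ and $0\leq j\leq r(d)$. Let $\EEE'$ be the span of those with $j<r(d)$. We have to show that $f(\lambda)=J_\nnn^T(\Phi_\lambda)$ lies in $\EEE$. This function is continuous by \eqref{bound}. By induction we may assume the assertion for all $M_Q$ with $Q\neq G$. If $G$ is a torus, there is nothing to assume.

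\emph{Step 1: moving the dilation to $p$.} Write $\Phi=\Phi'\otimes\Phi_p$. The components of $\Phi$ at the primes $\ell\neq p$ are fixed by an open subgroup of $\prod_{\ell\neq p}\Z_\ell^\times$, hence by some even power $q>1$ of $p$. Put $\theta_qf(\lambda)=f(q\lambda)$. Applying \eqref{rational} with $t=q^{-m}$ gives
\begin{equation}\label{move}
\theta_q^mf(\lambda)=J_\nnn^T((\Phi'\otimes S^m\Phi_p)_\lambda)\qquad(m\geq0).
\end{equation}

\emph{Step 2: the recurrence.} If a function at $p$ vanishes on the nilpotent elements, all kernels $K_{P,\nnn}$ vanish. For a difference $\phi^y-\phi$ at $p$ we use \eqref{noninv}. By induction its right-hand side is a combination of functions $\lambda^{-d_P}(\log\lambda)^j$ with $P\subseteq Q\neq G$ and $j\leq r_P-r_Q<r_P$. So Lemma~\ref{local} and \eqref{move} give
\begin{equation}\label{recurrence}
b_q(\theta_q)f\in\EEE'.
\end{equation}
On $\lambda^{-d}\C[\log\lambda]$ with $d\in\DDD$, the operator $b_q(\theta_q)$ lowers the degree in $\log\lambda$ by exactly one. It therefore maps $\EEE$ onto $\EEE'$, and $b_q(\theta_q)(f-e)=0$ for some $e\in\EEE$. As $b_q$ has simple roots, $f-e$ is a sum of continuous eigenfunctions of $\theta_q$:
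\[
f(\lambda)-e(\lambda)=\sum_{d\in\DDD}\lambda^{-d}g_d(\lambda),\qquad g_d(q\lambda)=g_d(\lambda).
\]

\emph{Step 3: a second prime.} The relation \eqref{recurrence} also holds for a power $q'$ of another prime. Since $r(d)\leq n-1$, the operator $L=b_{q'}(\theta_{q'})^n$ annihilates both $f$ and $e$. It commutes with $\theta_q$, so it annihilates each $\lambda^{-d}g_d$. Regard $g_d$ as a function on the circle $\R_{>0}/q^\Z$. Passing from $g_d$ to $\lambda^dL(\lambda^{-d}g_d)$ multiplies the $m$-th Fourier coefficient by
\[
b_{q'}\big(q'^{-d}\exp(2\pi im\log q'/\log q)\big)^n.
\]
For $m\neq0$ this is not zero, because $\log q'/\log q$ is irrational and the roots of $b_{q'}$ are positive. Hence every $g_d$ is constant, and $f\in\EEE$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{expansion}(ii)]
By (i) and \eqref{decay},
\[
c_{0,0}(\Phi)=\lim_{\lambda\to\infty}f(\lambda)=\lim_{\lambda\to\infty}J^T(\Phi_\lambda).
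\]
Fix $p$. If $\Phi_p(0)=0$, then \eqref{recurrence} holds without the factor $d=0$. All elements of $\EEE'$ tend to $0$ as $\lambda\to\infty$. So in this case $c_{0,0}(\Phi)\prod_{d>0}(1-q^{-d})=0$. Thus $c_{0,0}(\Phi)$ depends on $\Phi_p$ only through $\Phi_p(0)$.

The elements of $\ggG(\Q_p)$ whose blocks have irreducible characteristic polynomials over $\Q_p$ form an open set. It is non-empty also for traceless matrices, as the polynomials $t$ and $t^m-p$ with $m\geq2$ show. Without changing $\Phi_p(0)$, we may therefore assume that $\hat\Phi_p$ is supported in this set. Then $K_{P,\ooo}(x,\hat\Phi_\eps)=0$ for $P\neq G$, and only $\ggG(\Q)_{\rm er}$ contributes for $P=G$. With $\eps=\lambda^{-1}$, Theorem~\ref{chaud} gives
\[
J^T(\Phi_\lambda)=\eps^DJ^T(\hat\Phi_\eps)=\int_{[G]}\eps^DK_{\rm er}(x,\hat\Phi_\eps)\,dx .
\]
By Poisson summation the integrand equals $\sum_{X\in\ggG(\Q)}\Phi(\lambda\Ad x^{-1}X)$, which tends to $\Phi(0)$ for each $x$. Corollary~\ref{elliptic} allows us to pass to the limit under the integral.
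\end{proof}

\section{Continuation and functional equation}\label{sec_main}
From now on $G$ is $\GL_n$ or $\SL_n$.

\begin{proof}[Proof of Theorem \ref{main}(i)--(iii)]
Each $c_{d,j}(\Phi)$ is a fixed linear combination of finitely many values $J_\nnn^T(\Phi_\lambda)$. By the approximation in Remark~\ref{approx}, Proposition~\ref{expansion} therefore holds for $\Phi\in\SSS^\nu(\ggG(\A))$ and for $\hat\Phi$.

We use the variable $z=\sqrt D(s+\frac{\sqrt D-1}2)$. Then $s\mapsto1-s$ becomes $z\mapsto D-z$. For $\dim\NNN=2d$, the points $s_\NNN^-$ and $s_\NNN^+$ become $d$ and $D-d$. Put
\[
Z(z,\Phi)=\int_1^\infty\lambda^zJ_*^T(\Phi_\lambda)\frac{d\lambda}\lambda,\qquad
\Pi(z,\Phi)=\sum_{d\in\DDD}\sum_{j=0}^{r(d)}\frac{c_{d,j}(\Phi)}{(z-d)^{j+1}}.
\]
By \eqref{decay}, $Z(z,\Phi)$ is entire and $Z(z,\hat\Phi)$ is holomorphic for $\Re z<z_0$, where $z_0=\nu-1-\kappa\geq D+R\sqrt D$. The trace formula for $\Phi_\lambda$ reads
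\[
J_*^T(\Phi_\lambda)=\lambda^{-D}J_*^T(\hat\Phi_{1/\lambda})+\lambda^{-D}J_\nnn^T(\hat\Phi_{1/\lambda})-J_\nnn^T(\Phi_\lambda).
\]
Each term on the right is $O(\lambda^{-D})$ for $\lambda\leq1$. So \eqref{def} converges absolutely and locally uniformly for $\Re z>D$. Together with Remark~\ref{approx} this gives (i). Integrating the identity against $\lambda^{z-1}$ over $(0,1]$ yields
\begin{equation}\label{continuation}
\Xi^T(s,\Phi)=Z(z,\Phi)+Z(D-z,\hat\Phi)-\Pi(z,\Phi)-\Pi(D-z,\hat\Phi).
\end{equation}
The right-hand side is meromorphic for $\Re z>D-z_0$, and this region contains $\Re s>-R$.

By \eqref{rational} with $t=-1$, our distributions take the same values on $\Phi$ and on its double Fourier transform. The same computation therefore shows that $\Xi^T(s,\hat\Phi)$ converges for $D<\Re z<z_0$, and that it is given by \eqref{continuation} with $\Phi$ and $\hat\Phi$ interchanged. This continues it to $\Re z<z_0$ and proves (ii).

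Every $d\in\DDD$ satisfies $d\leq n(n-1)/2<D/2$, so the points $d$ and $D-d$ are all distinct. By \eqref{continuation} they are the only possible poles, and the order is at most $r(d)+1$. We have $r(d)\leq n-2$ unless $d=d_{P_0}$, which corresponds to the regular orbits. Finally $r(0)=0$, and the residues in $z$ at $0$ and $D$ are $-v_G\Phi(0)$ and $v_G\hat\Phi(0)$. Dividing by $dz/ds=\sqrt D$ gives (iii).
\end{proof}

\section{Existence and order of the poles}\label{sec_poles}
A complex vector space is not a finite union of proper subspaces. By \eqref{continuation}, Theorem~\ref{main}(iv) is therefore a consequence of the next statement.

\begin{proposition}
Let $T\in\aaa$. The following linear forms on $\SSS(\ggG(\A))$ are non-zero:
\begin{enumerate}[label=(\roman*)]
\item $c_{d,0}$ for every $d\in\DDD$;
\item $c_{d,n-1}$ for $d=d_{P_0}$.
\end{enumerate}
\end{proposition}

\begin{proof}
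Let $\Phi^0$ be the product of $e^{-\pi\tr X^tX}$ and the characteristic function of $\ggG(\hat\Z)$. It is invariant under $\Ad\cpt$.

(i) Let $Y\in\aaa^+$ and $y=e^{-tY}\in G(\R)$. Comparing coefficients in \eqref{noninv} gives
\[
c_{d,0}((\Phi^0)^y)=\sum_Qc_{d-d_Q,0}^{M_Q}(\Phi^0_Q)\int_\cpt\gamma_Q(-H_0(ky))\,dk,
\]
where $Q$ runs over the parabolic subgroups containing some $P$ with $d_P=d$. For these we have $r_Q\leq r(d)$, and equality implies $d_Q=d$.

The vector $-H_0(ky)/t$ is bounded for $t\geq1$. It tends to $Y$ as $t\to\infty$ if $k_\infty$ lies in the open cell $P_0(\R)\bar U_0(\R)$, because $e^{tY}\bar ue^{-tY}\to1$ for lower triangular unipotent $\bar u$. This covers almost all $k$. By Proposition~\ref{expansion}(ii) for the groups $M_Q$,
\[
\lim_{t\to\infty}t^{-r(d)}c_{d,0}((\Phi^0)^y)=\sum_{Q:\ d_Q=d,\ r_Q=r(d)}\gamma_Q(Y)\,v_{M_Q}\Phi_Q^0(0)>0.
\]

(ii) Fix $p$, put $q=p^2$, and let $\Phi'$ be the part of $\Phi^0$ away from $p$. Let $X_0$ be the upper triangular nilpotent Jordan block of size $n$. Its $G(\Q_p)$-orbit $O$ is open in the nilpotent cone. The element $y=\diag(p^{1-n},p^{3-n},\dots,p^{n-1})\in G(\Q_p)$ satisfies $\Ad y^{-1}X_0=qX_0$ and $H_0(y)\in\aaa^+$.

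The linear form $\ell^T(\phi)=J_\nnn^T(\Phi'\otimes\phi)$ depends only on the restriction of $\phi$ to the nilpotent cone, so it is defined on $C_c^\infty(O)$. It is invariant under $\cpt_p$. On the functions supported in one given $\cpt_p$-orbit it is therefore a multiple of $\int_O$.

For $m\geq0$ let $C_m=\cpt_p\cap y^m\cpt_py^{-m}$. Choose $\phi_m\geq0$ supported in $\Ad(C_m)X_0$ with $\int_O\phi_m=1$. The functions $S^m\phi_0$ and $q^{-md}\phi_m^{y^m}$ are supported in $\Ad(\cpt_p)q^mX_0$ and have the same integral. Hence
\[
\ell^T(S^m\phi_0)=q^{-md}\ell^T(\phi_m^{y^m}).
\]
The only subspaces stable under $X_0$ are those of the standard flag. So $K_{P,\nnn}(x,\Phi'\otimes\phi_m)\neq0$ forces $x_p\in P(\Q_p)C_m$. For such $x$, the vectors $H_0(xy^m)$ and $H_0(x)+mH_0(y)$ have the same projection to $\aaa_P$. Substituting $xy^m$ for $x$ in the definition of $J_\nnn^T$ gives
\[
\ell^T(\phi_m^{y^m})=\ell^{T-mH_0(y)}(\phi_m)=\ell^{T-mH_0(y)}(\phi_0).
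\]
This holds first for sufficiently regular $T$, and then for all $T$.

Extend $\phi_0$ to a non-negative test function on $\ggG(\Q_p)$ and put $\Phi=\Phi'\otimes\phi_0$. By \eqref{move} we have shown that $q^{md}J_\nnn^T(\Phi_{q^m})=J_\nnn^{T-mH_0(y)}(\Phi)$. By Lemma~\ref{variation} the right-hand side is a polynomial in $m$, in which $m^{n-1}$ has the coefficient $\gamma_{P_0}(-H_0(y))\,v_{T_0}\Phi_{P_0}(0)\neq0$. Comparison with Proposition~\ref{expansion}(i) gives $c_{d,n-1}(\Phi)\neq0$.
\end{proof}

\part{A density result}\label{part_density}
\section{An upper bound for residues of Dedekind zeta functions}\label{sec_density}
Let $G=\GL_n$, and let $\Phi^0$ be as in \S\ref{sec_poles}. Let $\xi\in\OOO_E$ generate the totally real field $E$ of degree $n$, and let $\gamma$ be the companion matrix of its minimal polynomial. The class $\ooo(\xi)$ of $\gamma$ is a single orbit in $\ggG(\Q)_{\rm er}$, and $J_{\ooo(\xi)}=J^T_{\ooo(\xi)}$ does not depend on $T$. The $p$-adic part of the following proof is the argument of \cite[\S8]{Ma13}.

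\begin{lemma}\label{orbital}
For $\eps>0$ we have
\[
J_{\ooo(\xi)}(\Phi^0_\eps)\gg_n\eps^{-n(n-1)/2}e^{-\pi\eps^2\tr\xi^2}\res_{s=1}\zeta_E(s).
\]
\end{lemma}

\begin{proof}
Give the unit groups at the finite places of $E$ volume $1$, and use $dt/|t|$ at the real places. Then $J_{\ooo(\xi)}$ is the product of the local orbital integrals with $\vol(A_GE^\times\backslash\A_E^\times)$. By the class number formula, this volume is $D_E^{1/2}\res_{s=1}\zeta_E(s)$ up to a constant depending on $n$, where $D_E$ is the discriminant.

At a place $v$, conjugate $\gamma$ to $\diag(\gamma_1,\dots,\gamma_r)\in\mmm_P(\Q_v)$, where the $\gamma_i$ are the companion matrices of the irreducible factors of its characteristic polynomial. For $\Ad\cpt_v$-invariant $\phi$, the Iwasawa decomposition gives
\[
\int_{G_\gamma\backslash G}\phi(\Ad x^{-1}\gamma)\,dx=|\det(\ad\gamma|\uuu_P)|_v^{-1}\int_{G_\gamma\backslash M_P}\int_{\uuu_P}\phi(\Ad m^{-1}\gamma+U)\,dU\,dm,
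\]
with all groups taken over $\Q_v$. At the real place $P=P_0$, and up to a constant we obtain
\[
D_E^{-1/2}[\OOO_E:\Z[\xi]]^{-1}\eps^{-n(n-1)/2}e^{-\pi\eps^2\tr\xi^2}.
\]
It remains to show that the integral at a prime $p$ is at least the $p$-part of $[\OOO_E:\Z[\xi]]$.

Let $R_i=\Z_p[\gamma_i]$, and let $\OOO_i$ be the ring of integers of $\Q_p[\gamma_i]$. Comparing discriminants shows that the determinant factor equals $[\prod_iR_i:\Z_p[\gamma]]$. Restricting $m$ to the image of $M_P(\Z_p)$ bounds the remaining integral from below by $\prod_i[\OOO_i^\times:R_i^\times]$. If the local rings $R_i\subseteq\OOO_i$ have residue fields of orders $q_i'\leq q_i$, then
\[
[\OOO_i^\times:R_i^\times]=[\OOO_i:R_i]\,\frac{1-1/q_i}{1-1/q_i'}\geq[\OOO_i:R_i].
\]
So the integral at $p$ is at least $[\prod_i\OOO_i:\Z_p[\gamma]]$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{density}]
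Put $\eps=X^{-1/2}$. For each isomorphism class of fields $E$ in the sum, choose a generator $\xi\in\OOO_E$ with $Q_E(\xi)\leq X$. There are at least $X^{1/2}$ integers $a$ with $|\tr(\xi+a)|\leq nX^{1/2}$, and for these
\[
\tr(\xi+a)^2=Q_E(\xi)+\tfrac1n(\tr(\xi+a))^2\leq(n+1)X.
\]
Different pairs $(E,a)$ give different classes $\ooo(\xi+a)$. Lemma~\ref{orbital} and Corollary~\ref{elliptic} now yield
\[
X^{\frac12+\frac{n(n-1)}4}\sum_{E:\ m(E)\leq X}\res_{s=1}\zeta_E(s)\ll_n\int_{[G]}K_{\rm er}(x,\Phi_\eps^0)\,dx\ll_nX^{\frac{n^2}2}.\qedhere
\]
\end{proof}

\end{document}
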